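\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{lemma}[theorem]{\indent Lemma}
\numberwithin{equation}{section}

\newcommand\Dt{\nabla_{\!t}}
\newcommand\Dx{\nabla_{\!x}}
\newcommand\gm{\gamma}
\newcommand\Gm{\Gamma}
\newcommand\te{\theta}
\newcommand\pd{\partial}
\newcommand\td{\widetilde}
\newcommand\RR{\mathbf R}
\newcommand\Ip[1]{\langle#1\rangle}
\newcommand\nr[1]{\lvert#1\rvert}
\newcommand\Nr[1]{\lVert#1\rVert}

\begin{document}

\title[Elastic wire as a forced wave map]
{Motion of an elastic wire with thickness\\ as a forced wave map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inextensible elastic wire with thickness moves according to a fourth order equation with a Lagrange multiplier.
Koiso proved that in a complete Riemannian manifold this equation has a unique solution as long as the wire stays away from geodesics.
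We give a short proof of his theorem.
We rewrite the equation as one semilinear wave equation for the curve itself, with a forcing term obtained from a linear ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $(M,g)$ be a smooth Riemannian manifold and $S^1=\RR/\mathbf Z$.
By an {\em elastic wire} we mean a unit speed curve $\gm:S^1\to M$ with potential energy $\Nr{\Dx\gm_x}^2$.
Here $\Nr*$ and $\Ip{*,*}$ are the $L_2$ norm and inner product over $S^1$.

If the kinetic energy is $\Nr{\gm_t}^2$, the wire obeys an equation of plate type.
That equation was studied by N.~Koiso \cite{K1} (Euclidean space),
A.~Burchard and L.~E.~Thomas \cite{BT} ($\RR^3$, by the Hasimoto transformation)
and Koiso \cite{K2} (Riemannian manifolds).

A wire with thickness has kinetic energy $\Nr{\gm_t}^2+\Nr{\Dt\gm_x}^2$.
Its {\em equation of motion}, derived in \cite{K}, is
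\begin{equation}
\label{eq:motion}
\Dx(\Dt^2\gm_x-\Dx^2\gm_x-\mu\gm_x)=\Dt\gm_t-\Psi,
\qquad\nr{\gm_x}^2=1,
\end{equation}
where $\mu(x,t)$ is an unknown function,
\[
\Psi:=R(\gm_x,\Dx\gm_x)\gm_x-R(\gm_x,\Dt\gm_x)\gm_t,
\]
and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.
A {\em solution} is a map $\gm(x,t)$ of class $C^3$ such that, for some $\mu$, the field in parentheses in \eqref{eq:motion} is $C^1$ in $x$ and \eqref{eq:motion} holds.
Its initial data $a=\gm(\cdot,0)$, $b=\gm_t(\cdot,0)$ necessarily satisfy
\begin{equation}
\label{eq:constraint}
\nr{a'}^2=1,\qquad g(\Dx b,a')=0.
\end{equation}

This equation was solved by R.~Caflisch and J.~Maddocks \cite{CM} (the plane),
Koiso and M.~Sugimoto \cite{KS} (Euclidean spaces)
and Koiso \cite{K} (Riemannian manifolds).
In the last case closed geodesics have to be avoided, and Koiso measures the distance from them by the {\em curve bentness}
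\[
B(c):=\inf_\phi\{\Nr{\phi-c'}^2+\Nr{\Dx\phi}^2\}^{1/2},
\]
where $\phi$ runs over the vector fields along the unit speed curve $c$.
We give a new proof of his result \cite[Theorems 1.1, 4.4 and 4.6]{K}, in the following form.

\begin{theorem}
\label{theorem:main}
Let $2\le k\le\infty$.
Let $a:S^1\to M$ be a $C^{k+1}$ curve which is not a geodesic, let $b$ be a $C^k$ vector field along $a$, and assume \eqref{eq:constraint}.
Then there are $T\in(0,\infty]$ and a $C^{k+1}$ solution $\gm$ of \eqref{eq:motion} on $S^1\times[0,T)$ with initial data $(a,b)$, with the following properties.
\begin{enumerate}
\item
Every solution with the same initial data agrees with $\gm$ on their common time interval.
\item
If $M$ is complete and $T<\infty$, then, as $t\to T$, the curve $\gm(\cdot,t)$ converges in $C^1$ to a closed geodesic, and $B(\gm(\cdot,t))\to0$.
\end{enumerate}
In particular, if $M$ is complete and $B(\gm(\cdot,t))$ has a positive lower bound on each bounded part of $[0,T)$, then $T=\infty$.
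\end{theorem}

The proofs in \cite{CM,KS,K} solve a wave equation for the unit tangent or its angle.
On a manifold this equation involves the position of the curve as well.
Koiso therefore solves a coupled system for four independent unknowns: the curve $\gm$, fields $\xi$ and $\eta$ standing for $\gm_x$ and $\gm_t$, and an auxiliary field $\te$.
This requires modified covariant derivatives, a wave equation with rough coefficients and nested contractions.
Separate arguments then give $\nr\xi=1$, the regularity, and $\xi=\gm_x$.

We solve instead the forced wave map equation
\[
\Dt\gm_t-\Dx\gm_x=w
\]
for the curve itself.
At each time, $w$ is found from $(\gm,\gm_t)$ by a linear ODE in $x$.
Three observations make the proof short.
First, $w$ is as smooth in $x$ as $\gm_t$, so one Picard iteration produces a $C^3$ solution.
Second, $\nr{\gm_x}^2$ satisfies the free wave equation, so the constraint is preserved.
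Third, the coefficients of the ODE depend only on $\gm$ and $\gm_x$, and the energy gives compactness in $C^1$.
This replaces the quantitative estimates in terms of $B$ in \cite[\S\S3.3--3.4]{K}.

Several ingredients come from earlier work.
The plan of using one semilinear wave equation with a nonlocal term, together with the energy, is that of \cite{CM}.
The field $\te$ and its ODE, the computation of the kernel of that ODE, the energy law and the estimate along characteristics are in \cite{K}; for wave maps, estimates along characteristics go back to C.~H.~Gu \cite{G}.
Our wave equation is Koiso's equation $\rm(O_\eta)$, which he treats as an ODE in $t$ for $\eta$.
The reflection in subsection \ref{subsection:coordinates} is a device of R.~S.~Hamilton \cite{H}, and the iteration is the usual one for semilinear equations \cite{S}.
We prove everything that we use from these papers.

In section \ref{section:reduction} we eliminate $\mu$ and the constraint.
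In section \ref{section:short} we solve the ODE and then the wave equation.
In section \ref{section:long} we continue the solution and complete the proof of Theorem \ref{theorem:main}.

\section{Reduction of the equation}
\label{section:reduction}

Throughout, $\xi$ and $\eta$ are abbreviations for $\gm_x$ and $\gm_t$, so that $\Dt\xi=\Dx\eta$.
Assuming only $\xi\ne0$, we write $*^\perp$ for the component orthogonal to $\xi$ and put
\[
\Phi:=\nr\xi^{-2}(\nr{\Dx\eta}^2-\nr{\Dx\xi}^2)\xi-R(\xi,\eta)\eta.
\]
Consider the system
\begin{equation}
\label{eq:system}
\left\{
\begin{aligned}
{\rm(W)}\quad&\Dt\gm_t-\Dx\gm_x=w,\\
{\rm(O)}\quad&\Dx\te-w=-\Psi,\qquad\Dx w-\te^\perp=-\Phi.
\end{aligned}
\right.
\end{equation}

\begin{proposition}
\label{proposition:equivalence}
Let $\gm$ be a $C^3$ map with $\gm_x\ne0$ whose initial data satisfy \eqref{eq:constraint}.
Then $\gm$ is a solution of \eqref{eq:motion} if and only if \eqref{eq:system} holds for some vector fields $\te$, $w$ along $\gm$ which are $C^1$ in $x$.
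In that case
\begin{equation}
\label{eq:theta}
\Dt^2\xi-\Dx^2\xi=\te+(\mu+1)\xi.
\end{equation}
\end{proposition}

\begin{proof}
Define $w$ by (W).
Since $\Dt^2\xi=\Dt\Dx\eta=\Dx\Dt\eta-R(\xi,\eta)\eta$, we have
\begin{equation}
\label{eq:identity}
\Dx w+\Phi=\Dt^2\xi-\Dx^2\xi+\nr\xi^{-2}(\nr{\Dt\xi}^2-\nr{\Dx\xi}^2)\xi,
\end{equation}
and therefore
\begin{equation}
\label{eq:length}
2g(\Dx w+\Phi,\xi)=(\pd_t^2-\pd_x^2)\nr\xi^2.
\end{equation}
Also, whenever $\te$ and $\mu$ are related by \eqref{eq:theta}, the first equation of \eqref{eq:motion} reads $\Dx(\te+\xi)=\Dt\eta-\Psi$, which is the first equation of (O).

Suppose that $\gm$ is a solution, and define $\te$ by \eqref{eq:theta}.
The field $\Dx w+\Phi$ differs from $\te$ by a multiple of $\xi$ by \eqref{eq:identity}, and is orthogonal to $\xi$ by \eqref{eq:length}.
Hence it equals $\te^\perp$, and (O) holds.

Conversely, suppose that (O) holds.
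By \eqref{eq:length}, $\nr\xi^2$ solves the free wave equation.
Its initial value and velocity are $1$ and $0$ by \eqref{eq:constraint}, so $\nr\xi^2\equiv1$.
Now \eqref{eq:identity} gives \eqref{eq:theta} with $\mu:=\nr{\Dx\xi}^2-\nr{\Dt\xi}^2-g(\te,\xi)-1$, and \eqref{eq:motion} follows.
\end{proof}

\section{Short time existence}
\label{section:short}

\subsection{Global coordinates}
\label{subsection:coordinates}

Embed $M$ smoothly in some $\RR^n$, not necessarily isometrically, and take a tubular neighborhood $N$.
Thus $N$ is open, and each of its points is uniquely and smoothly written as $p+\nu$, where $p\in M$ and $\nu$ is a Euclidean normal vector at $p$ of length less than some $r(p)>0$.
Give $N$ the metric $p^*g+\sum_i(d\nu^i)^2$.
It induces $g$ on $M$, and we denote it again by $g$.
The reflection $\iota(p+\nu):=p-\nu$ is an isometry of $N$ with fixed point set $M$.
Hence $M$ is totally geodesic, and the connection and curvature of $N$ restrict to those of $M$.
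So a map into $M$ is a solution in $M$ if and only if it is a solution in $N$.

From now on we work in $N$.
Curves and vector fields are $\RR^n$-valued functions, and along a curve $c$ we have $\Dx v=v'+\Gm_c(c',v)$, where $\Gm$ is given by the Christoffel symbols.
We write $C^j_x$ for the Banach space of vector valued $C^j$ functions on $S^1$.
The norms of $C^j_x$ and $L_1$ are the Euclidean ones.

\subsection{Estimation for $\rm(O)$}

Let $\Omega$ be the set of $C^1$ immersions $c:S^1\to N$ whose unit tangent $c'/\nr{c'}$ is not a parallel field.
A unit speed curve belongs to $\Omega$ exactly when it is not a geodesic.
For a $C^1$ immersion $c$ and $y=(\te,w)$, put
\[
L_cy:=(\Dx\te-w,\ \Dx w-\te^\perp)=y'-A(c,c')y.
\]
Here $A$ is a smooth matrix valued function on $N\times(\RR^n\setminus\{0\})$.

\begin{lemma}
\label{lemma:ODE}
The set $\Omega$ is open in $C^1_x$.
For $c\in\Omega$, the operator $L_c:C^1_x\to C^0_x$ is bijective, and
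\begin{equation}
\label{eq:L1}
\Nr y_{C^0_x}\le K\Nr{L_cy}_{L_1}.
\end{equation}
The constant $K$ can be chosen uniformly for $c$ in a compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Let $c$ be a $C^1$ immersion.
If $L_c(\te,w)=0$, then
\[
0=\int_{S^1}\pd_x\,g(\te,w)\,dx=\Nr w^2+\Nr{\te^\perp}^2.
\]
So the kernel of $L_c$ consists of the pairs $(\te,0)$ with $\te$ parallel and tangent to $c$.
Such a $\te$ is a constant multiple of the unit tangent.
Hence $L_c$ is injective if and only if $c\in\Omega$.

Let $Y=Y_c$ be the matrix solution of $Y'=A(c,c')Y$, $Y(0)=I$.
Both $Y$ and $Y^{-1}$ depend continuously on $c\in C^1_x$, uniformly on $[0,1]$.
For $f\in C^0_x$, the solutions of $y'=Ay+f$ are
\[
y(x)=Y(x)\Big\{y(0)+\int_0^xY^{-1}f\,ds\Big\},
\]
and $y$ is periodic if and only if
\[
(I-Y(1))y(0)=Y(1)\int_0^1Y^{-1}f\,ds.
\]
Taking $f=0$, we see that $c\in\Omega$ if and only if $\det(I-Y_c(1))\ne0$.
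Thus $\Omega$ is open and $(I-Y_c(1))^{-1}$ is continuous on $\Omega$.
The remaining assertions follow from the last two displayed formulas.
\end{proof}

Put
\[
X_j:=C^{j+1}_x\times C^j_x,\qquad\Omega_j:=\{(c,v)\in X_j\mid c\in\Omega\}.
\]
For $u=(c,v)\in\Omega_1$, let $f(u):=-(\Psi,\Phi)$, computed with $\gm=c$, $\gm_t=v$ and $\Dt\gm_x=\Dx v$.
It is a smooth function of $(c,c',c'',v,v')$.
Define
\[
y(u)=(\te,w):=L_c^{-1}f(u),\qquad
F(u):=w+\Gm_c(c',c')-\Gm_c(v,v).
\]
As long as $\gm(\cdot,t)\in\Omega$, the system \eqref{eq:system} is equivalent to the single equation
\begin{equation}
\label{eq:wave}
\gm_{tt}-\gm_{xx}=F(\gm,\gm_t).
\end{equation}

\begin{lemma}
\label{lemma:smooth}
For every $j\ge1$, the map $F:\Omega_j\to C^j_x$ is of class $C^\infty$.
In particular, it is locally Lipschitz.
\end{lemma}

\begin{proof}
Composition with a smooth function is a $C^\infty$ map on the open subset of $C^i_x$ where it is defined, for each $i\ge0$.
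Hence the terms with $\Gm$ in $C^j_x$, the function $f(u)$ in $C^{j-1}_x$, and the bounded operator $L_c:C^j_x\to C^{j-1}_x$ all depend smoothly on $u\in\Omega_j$.
This operator is bijective by Lemma \ref{lemma:ODE}, because $y'=Ay+f$ and $f\in C^{j-1}_x$ imply $y\in C^j_x$.
Inversion of bounded operators is smooth, so $y(u)\in C^j_x$ depends smoothly on $u$.
\end{proof}

\subsection{Solution of $\rm(W)$}

Let $S(t)(c,v):=(z(\cdot,t),z_t(\cdot,t))$, where
\[
z(x,t)=\frac12\{c(x+t)+c(x-t)\}+\frac12\int_{x-t}^{x+t}v(s)\,ds
\]
is the free wave with data $(c,v)$.
By this formula, $S(t)$ is a strongly continuous group of operators on each $X_j$, bounded on bounded time intervals.
By Duhamel's formula, \eqref{eq:wave} becomes the following equation for $u=(\gm,\gm_t)$:
\begin{equation}
\label{eq:Duhamel}
u(t)=S(t)\Big\{(a,b)+\int_0^tS(-\tau)\big(0,F(u(\tau))\big)\,d\tau\Big\}.
\end{equation}

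\begin{proposition}
\label{proposition:short}
Let $(a,b)$ be as in Theorem \ref{theorem:main}, with $k<\infty$.
Then \eqref{eq:Duhamel} has a maximal continuous solution $u=(\gm,\gm_t):[0,T_k)\to\Omega_k$, with $T_k>0$.
The map $\gm$ is a $C^{k+1}$ solution of \eqref{eq:motion} in $M$, and has property {\rm(1)} of Theorem \ref{theorem:main}.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:smooth}, $F$ is bounded and Lipschitz on a closed ball $D\subset\Omega_k$ centered at $(a,b)$.
For small $\delta>0$, the right hand side of \eqref{eq:Duhamel} is therefore a contraction of $C^0([0,\delta];D)$ into itself.
This gives a local solution.
Solutions are unique by the local Lipschitz property and Gronwall's inequality, so there is a maximal one.

Write $u=(\gm,v)$.
Differentiating \eqref{eq:Duhamel} in $X_{k-1}$, we get
\[
\frac{du}{dt}=(v,\ \gm_{xx}+F(u)).
\]
The right hand side is a $C^\infty$ map $\Omega_j\to X_{j-1}$ for every $j\ge1$.
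By induction on $i$, it follows that $u\in C^i([0,T_k);X_{k-i})$ for $0\le i\le k$.
Since $v=\gm_t$, the map $\gm$ is of class $C^{k+1}$ in $(x,t)$ and satisfies \eqref{eq:wave}.
By Proposition \ref{proposition:equivalence}, it solves \eqref{eq:motion} in $N$.

Let $\td\gm$ be any solution of \eqref{eq:motion} in $N$ with the same initial data.
Then $\td u=(\td\gm,\td\gm_t)$ is continuous in $X_2$.
Until $\td u$ first leaves the open set $\Omega_2$, it satisfies \eqref{eq:Duhamel} by Proposition \ref{proposition:equivalence}, and so agrees with $u$ by uniqueness in $\Omega_2$.
It cannot first leave at a time $t_0<T_k$, for then $\td u(t_0)=u(t_0)\in\Omega_2$ by continuity.
This proves (1), even for solutions in $N$.
Applying it to $\td\gm=\iota\circ\gm$ gives $\iota\circ\gm=\gm$, so $\gm$ takes values in $M$.
\end{proof}

\section{Long time existence}
\label{section:long}

Let $\gm$ be the solution in Proposition \ref{proposition:short}.
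The fields $\xi^\pm:=\Dt\xi\pm\Dx\xi$ are orthogonal to $\xi$, and
\[
(\Dt\mp\Dx)\xi^\pm=\Dt^2\xi-\Dx^2\xi\pm R(\eta,\xi)\xi.
\]
Hence \eqref{eq:theta} gives
\begin{equation}
\label{eq:characteristic}
(\pd_t\mp\pd_x)\nr{\xi^\pm}^2=2g(\xi^\pm,\ \te\pm R(\eta,\xi)\xi).
\end{equation}

\begin{proposition}
\label{proposition:energy}
The energy $E:=\Nr\eta^2+\Nr{\Dt\xi}^2+\Nr{\Dx\xi}^2$ is constant, and $\nr\eta\le2\sqrt E$ everywhere.
\end{proposition}

\begin{proof}
Adding the two equations \eqref{eq:characteristic} and integrating over $S^1$, we obtain
\[
\frac12\frac d{dt}(\Nr{\Dt\xi}^2+\Nr{\Dx\xi}^2)
=\Ip{\Dt\xi,\te}+\Ip{\Dx\xi,R(\eta,\xi)\xi}.
\]
From $\Dt\eta=\Dx(\te+\xi)+\Psi$ and $\Dx\eta=\Dt\xi\perp\xi$, we obtain
\[
\frac12\frac d{dt}\Nr\eta^2
=-\Ip{\Dt\xi,\te}+\Ip{\eta,R(\xi,\Dx\xi)\xi}.
\]
The right hand sides cancel by the symmetries of $R$.
Finally, $\sup_x\nr\eta\le\Nr\eta+\Nr{\Dx\eta}\le2\sqrt E$.
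\end{proof}

\begin{lemma}
\label{lemma:continuation}
If $T_k<\infty$, then $\gm(\cdot,t)$ does not converge in $C^1_x$ to an element of $\Omega$ as $t\to T_k$.
\end{lemma}

\begin{proof}
Suppose that it does.
Then the curves $\gm(\cdot,t)$ and their limit form a compact subset of $\Omega$.
So \eqref{eq:L1} holds uniformly, and the values of $(\gm,\gm_x)$ stay in a compact subset of $N\times(\RR^n\setminus\{0\})$.
Below, all bounds and constants $K$ are independent of $t\in[0,T_k)$.

Since $\nr\xi=1$ and $\eta$ is bounded, we have
\[
\nr\Psi+\nr\Phi\le K(1+\nr{\Dt\xi}^2+\nr{\Dx\xi}^2).
\]
Thus $f(u)$ is bounded in $L_1$ by Proposition \ref{proposition:energy}, and $y=(\te,w)$ is bounded in $C^0_x$ by \eqref{eq:L1}.
Now \eqref{eq:characteristic} gives $(\pd_t\mp\pd_x)\nr{\xi^\pm}^2\le K(1+\nr{\xi^\pm}^2)$.
Integrating along the lines $x\pm t=\text{const}$, we see that $\xi^\pm$ are bounded.
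Hence $\Dx\xi$ and $\Dx\eta$ are bounded, and $u$ is bounded in $X_1$.

Next, assume that $u$ is bounded in $X_{j-1}$, where $2\le j\le k$.
Then $A(\gm,\gm_x)$ is bounded in $C^{j-1}_x$, and repeated differentiation of $y'=Ay+f$ gives
\[
\Nr y_{C^j_x}\le K(\Nr y_{C^0_x}+\Nr f_{C^{j-1}_x}).
\]
Recall that $f$ is a smooth function of $(\gm,\gm_x,\gm_{xx},\eta,\eta_x)$, and $F-w$ is a smooth function of $(\gm,\gm_x,\eta)$.
By the chain rule, $\pd_x^{j-1}f$ and $\pd_x^j(F-w)$ are affine in $(\pd_x^{j+1}\gm,\pd_x^j\eta)$ with bounded coefficients, and the derivatives of lower order are bounded.
Therefore
\[
\Nr{F(u)}_{C^j_x}\le K(1+\Nr u_{X_j}).
\]
By \eqref{eq:Duhamel} and Gronwall's inequality, $u$ is bounded in $X_j$, and so $F(u)$ is bounded in $C^j_x$.

By induction, $F(u)$ is bounded in $C^k_x$.
Then \eqref{eq:Duhamel} shows that $u(t)$ converges in $X_k$ as $t\to T_k$.
The limit lies in $\Omega_k$, and the contraction argument started there extends $u$ beyond $T_k$.
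This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Apply Proposition \ref{proposition:short} with index $2$.
It gives a solution $\gm$ on $[0,T)$, $T:=T_2$, with property (1).
For each integer $j$ with $2\le j\le k$, the solution in $\Omega_j$ is the restriction of this one to $[0,T_j)$.
If $T_j<T$, then $\gm(\cdot,t)\to\gm(\cdot,T_j)\in\Omega$ as $t\to T_j$, contrary to Lemma \ref{lemma:continuation}.
Hence $T_j=T$.
So $\gm$ is of class $C^{k+1}$, also when $k=\infty$.

To prove (2), let $M$ be complete and $T<\infty$.
Since $\nr{\gm_t}\le2\sqrt E$, the image of $\gm$ lies in a compact subset of $M$, and $\gm(\cdot,t)$ converges uniformly to a curve $c$ in $M$ as $t\to T$.
By Proposition \ref{proposition:energy}, $\gm_{xx}=\Dx\xi-\Gm_\gm(\xi,\xi)$ is bounded in $L_2$.
So the functions $\gm_x(\cdot,t)$ are bounded and equicontinuous, and the convergence holds in $C^1_x$ by the Arzel\`a--Ascoli theorem.
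The limit $c$ has unit speed, and $c\notin\Omega$ by Lemma \ref{lemma:continuation}.
Hence $c$ is a closed geodesic.

Finally, regard the $\RR^n$-valued function $\phi:=c'$ as a vector field of $N$ along $\gm(\cdot,t)$.
As $t\to T$, we have, uniformly in $x$,
\[
\phi-\gm_x\to0,\qquad
\Dx\phi=c''+\Gm_\gm(\gm_x,c')\to c''+\Gm_c(c',c')=0.
\]
The $g$-orthogonal projection onto $TM$ fixes $\gm_x$, does not increase lengths, and commutes with $\Dx$ because $M$ is totally geodesic.
Using the projection of $\phi$ in the definition of $B$, we get $B(\gm(\cdot,t))\to0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BT}
A.~Burchard and L.~E.~Thomas,
{\em On the Cauchy problem for a dynamical Euler's elastica},
Comm. Partial Differential Equations {\bf 28} (2003), 271--300.

\bibitem{CM}
R.~E.~Caflisch and J.~H.~Maddocks,
{\em Nonlinear dynamical theory of the elastica},
Proc. Roy. Soc. Edinburgh Sect. A {\bf 99} (1984), 1--23.

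\bibitem{G}
C.~H.~Gu,
{\em On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space},
Comm. Pure Appl. Math. {\bf 33} (1980), 727--737.

\bibitem{H}
R.~S.~Hamilton,
{\em Harmonic maps of manifolds with boundary},
Lecture Notes in Math. {\bf 471}, Springer, 1975.

\bibitem{K1}
N.~Koiso,
{\em On motion of an elastic wire and singular perturbation of a 1-dimensional plate equation},
Osaka J. Math. {\bf 37} (2000), 905--924.

\bibitem{K2}
N.~Koiso,
{\em On motion of an elastic wire in a Riemannian manifold and singular perturbation},
Osaka J. Math. {\bf 52} (2015), 453--473.

\bibitem{K}
N.~Koiso,
{\em Motion of an elastic wire with thickness in a Riemannian manifold},
arXiv:1809.08015 (2018).

\bibitem{KS}
N.~Koiso and M.~Sugimoto,
{\em Motion of elastic wire with thickness},
Osaka J. Math. {\bf 47} (2010), 787--815.

\bibitem{S}
I.~Segal,
{\em Non-linear semi-groups},
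Ann. of Math. (2) {\bf 78} (1963), 339--364.

\end{thebibliography}

\end{document}
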